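\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Sph{\mathbb S}
\def\D{\mathcal D}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title{The Euler characteristic of quarter pinched six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hopf conjectured that a closed negatively curved manifold of dimension $2m$ has
Euler characteristic of sign $(-1)^m$. We prove this for quarter pinched
six-manifolds, and in fact under pointwise $1/5$-pinching. The proof follows an
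idea of Ni and Wilking and estimates the Gauss--Bonnet integrand through the
flag curvatures. It gives a sharp inequality between volume and Euler
characteristic. The opposite inequality holds without any pinching, which
extends a four-dimensional theorem of Ville. We also obtain new explicit
pinching constants for Hopf's conjecture in all higher even dimensions.
\end{abstract}

\section{Introduction}

Suppose that the sectional curvature $K$ of a Riemannian manifold $(M^n,g)$ does
not change sign. For $x\in M$ let $k(x)$ be the minimum of $|K|$ over all planes
in $T_xM$. We call $(M,g)$ \emph{pointwise $\delta$-pinched} if
$\delta|K(\sigma)|\le k(x)$ for every $x$ and every plane $\sigma\subset T_xM$.
All manifolds below are connected.

According to a conjecture of Hopf, a closed negatively curved manifold of
dimension $n=2m$ should satisfy $(-1)^m\chi(M)>0$. For $n=4$ this follows from
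the Gauss--Bonnet formula and a pointwise inequality.

\begin{theorem*}[Milnor, see \cite{Ch2}]
A four-dimensional algebraic curvature tensor whose sectional curvatures are all
nonnegative, or all nonpositive, has nonnegative Gauss--Bonnet integrand.
\end{theorem*}

Geroch \cite{Ger} showed that the corresponding statement is false for $n=6$;
see also \cite{Kl, BP}. From that dimension on, the conjecture is known only
under additional assumptions. The K\"ahler case is due to Johnson \cite{J} for
$n=6$ and to Gromov \cite{Gr} in general. Bourguignon and Karcher \cite{BK}
showed that pointwise $\frac{n-2}{n+1}$-pinching makes the curvature operator
semidefinite, which fixes the sign of the integrand. Montesinos \cite{Mo}
studied pinched Einstein six-manifolds. For general metrics the best constant we
know of comes from the $L^2$-method of Donnelly and Xavier \cite{DX}, in the
following refined form (see also \cite{JX}).

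\begin{theorem*}[Ballmann--Br\"uning \cite{BB}]
If $M^{2m}$ is closed and $-1\le K<-(1-\frac1m)^2$, then $(-1)^m\chi(M)>0$.
\end{theorem*}

In dimension six the two constants are $4/7$ and $4/9$. Neither reaches the
classical value $1/4$, which is the pinching of complex hyperbolic space. Our
main result settles the quarter pinched case in this dimension.

\begin{theorem}\label{main1}
Let $(M^6,g)$ be closed, nonpositively curved and pointwise $\frac15$-pinched.
Then
\[
-\chi(M)\ge\frac{15}{8\pi^3}\int_M k^3\,d\mu ,
\]
and equality holds if and only if $g$ has constant curvature. In particular
$\chi(M)<0$ unless $g$ is flat.
\end{theorem}

The proof occupies Section 2. Its starting point is the method by which Ni and
Wilking \cite{NW} sharpened Berger's lemma \cite{Be}. They recover the full
curvature tensor by polarization from the \emph{flag curvatures}
$R_e=R(e,\cdot,e,\cdot)$, and then use only eigenvalue bounds for these
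symmetric forms. Ge \cite{Ge} and Zhang \cite{Z} recently applied their
inequality to Weitzenb\"ock operators, which are linear in $R$. The integrand in
dimension six is cubic. We polarize one of its three factors, by averaging over
all flags, and treat the other two with Milnor's theorem.

Two consequences are derived in Section 3.

\begin{corollary}\label{ltwo}
If $M^6$ is closed and $-5\le K\le-1$, then its third $L^2$-Betti number is at
least $\frac{15}{8\pi^3}\vol(M)$. Hence the universal cover carries nonzero
$L^2$-harmonic three-forms.
\end{corollary}

\begin{corollary}\label{positive}
A closed positively curved six-manifold $M$ which is pointwise $\frac15$-pinched
has $\chi(M)>0$. If $M$ is simply connected, then $b_3(M)\le 2b_2(M)$. In
particular $\Sph^3\times\Sph^3$ has no such metric.
\end{corollary}

The sphere theorems \cite{BS, PT} give this only for pinching $1/4$, or
$1/4-\varepsilon$ with an unspecified $\varepsilon$. On the other hand Guo, Fang
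and Lu \cite{GFL} have recently constructed a positively curved metric on
$\Sph^3\times\Sph^3$.

The same estimates bound $-\chi$ from above, and here no pinching is needed. The
four-dimensional analogue is due to Ville \cite{V}; see also \cite{BKM}.

\begin{theorem}\label{main2}
Let $(M^6,g)$ be closed with $-1\le K\le0$. Then
$-\chi(M)\le\frac{15}{8\pi^3}\vol(M)$, and equality holds if and only if
$K\equiv-1$.
\end{theorem}

We prove it in Section 4, after giving a $\frac1{15}$-pinched curvature tensor
whose integrand has the wrong sign. In Section 5 an induction carries Theorem
\ref{main1} to higher dimensions.

\begin{theorem}\label{main3}
Let $n=2m\ge6$ and $\delta_n=\frac{n^2-27}{n^2+6n-27}$. If $(M^n,g)$ is closed,
nonpositively curved and pointwise $\delta_n$-pinched, then
\[
(-1)^m\chi(M)\ge\frac{2}{\vol(\Sph^n)}\int_M k^m\,d\mu ,
\]
and equality holds if and only if $g$ has constant curvature.
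\end{theorem}

One has $\delta_n<(1-\frac2n)^2$ for every $n\ge6$. For instance
$\delta_8=\frac{37}{85}$, compared with $\frac9{16}$. We do not reach quarter
pinching for $n\ge8$, and we do not prove Hopf's conjecture without pinching.

\section{Flag curvature and the Gauss--Bonnet integrand}

Let $(V,g)$ be a Euclidean space of dimension $n$. We use the double forms
$\D^p=\Lambda^pV^*\otimes\Lambda^pV^*$, see \cite{Ku}, with the commutative
product
\[
(\alpha\otimes\beta)(\alpha'\otimes\beta')
=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta').
\]
If $F\in\D^p$ and $U$ has the orthonormal basis $e_1,\dots,e_p$, put
$F(U)=F(e_1,\dots,e_p;e_1,\dots,e_p)$. Thus $g^p(U)=p!$. For a subspace $U$ of
dimension $r\ge p$ define
\[
[F]_U=\frac{(g^{r-p}F)(U)}{r!},\qquad [F]=[F]_V .
\]
Let $r>p$, and let $S$ be a symmetric bilinear form whose restriction to $U$ has
eigenvalues $s_i$ and orthonormal eigenvectors $e_i$. The definition gives
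\begin{equation}\label{eq:hyper}
[SF]_U=\frac1r\sum_{i=1}^r s_i\,[F]_{U\cap e_i^\perp}.
\end{equation}
Take $S=g$, note that $[gF]_U=[F]_U$, and iterate. It follows that $[F]_U$ is
the mean of $[F]_\sigma$ over the coordinate $p$-planes $\sigma$ of any
orthonormal basis of $U$. So a lower bound for $[F]_\sigma$ on all $p$-planes
holds on all larger subspaces.

For an algebraic curvature tensor $A$ we write $K_{ij}=A_{ijij}$ for sectional
curvatures, and $|A|^2=\frac14\sum A_{ijkl}^2$. In products and inside brackets,
$A$ stands for the double form $2A(X,Y,Z,W)$. With this convention the unit
sphere corresponds to $g^2$, and we abbreviate $A+cg^2$ to $A+c$. Then $[A]_U$
is the mean sectional curvature of $U$. If $n=2m$, then $P(A)=[A^m]$ is the
Gauss--Bonnet integrand, normalized to be $1$ on the unit sphere. For a closed
manifold Chern's formula \cite{Ch1} reads
\begin{equation}\label{eq:GB}
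\chi(M)=\frac2{\vol(\Sph^n)}\int_MP(R)\,d\mu,
\qquad \frac2{\vol(\Sph^6)}=\frac{15}{8\pi^3}.
\end{equation}
We also need the classical expression for the quadratic term. In dimension
$r\ge4$,
\begin{equation}\label{eq:LK}
6\binom r4[A^2]=|A|^2-|\Ric|^2+\tfrac14\Scal^2 .
\end{equation}
By Milnor's theorem, $[A^2]_U\ge0$ whenever $\dim U\ge4$ and the sectional
curvature of $A$ does not change sign.

We begin with an averaged form of the polarization formula of
\cite[Section 2]{NW}. Let $A_\xi=A(\xi,\cdot,\xi,\cdot)\in\D^1$, and identify
vectors with covectors.

\begin{lemma}\label{polar}
If $\xi$ is a standard Gaussian vector in $V$, then
\[
\E\big(A_\xi\,(\xi\otimes\xi)\big)=3A+g\Ric .
\]
\end{lemma}

\begin{proof}
A product $hh'$ of two symmetric forms has the symmetries of a curvature tensor.
It is therefore enough to compare both sides on a plane with orthonormal basis
$e_1,e_2$. There $hh'$ takes the value
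$h_{11}h'_{22}+h_{22}h'_{11}-2h_{12}h'_{12}$. From
$\E(\xi_i\xi_j\xi_k\xi_l)=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}
+\delta_{il}\delta_{jk}$ we get
\[
\E\big(A_\xi(e_1,e_1)\xi_2^2\big)=\Ric_{11}+2K_{12},\qquad
\E\big(A_\xi(e_1,e_2)\xi_1\xi_2\big)=-K_{12}.
\]
So both sides take the value $\Ric_{11}+\Ric_{22}+6K_{12}$.
\end{proof}

The following consequence is the key estimate.

\begin{corollary}\label{key}
Let $A$ have nonnegative sectional curvature, and let $e_1,\dots,e_n$ be an
orthonormal eigenbasis of its Ricci tensor. Let $F\in\D^{n-2}$ satisfy
$[F]_U\ge0$ for all subspaces $U$ of codimension two. Then
\[
[AF]\ge-\frac1{3n}\sum_{i=1}^n\Ric_{ii}\,[F]_{e_i^\perp}.
\]
\end{corollary}

\begin{proof}
For $\xi\ne0$ the flag curvature $A_\xi$ is a nonnegative combination of forms
$u\otimes u$, with unit vectors $u\perp\xi$. For such $u$,
\[
[(u\otimes u)(\xi\otimes\xi)F]=\frac{|\xi|^2}{n(n-1)}[F]_{\{u,\xi\}^\perp}\ge0 .
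\]
Lemma \ref{polar} now gives $3[AF]+[\Ric F]\ge0$. Apply \eqref{eq:hyper} to the
second term.
\end{proof}

The flag curvatures also control the quadratic term.

\begin{lemma}\label{quad}
Let $A$ have sectional curvature in $[0,d]$ on a space of dimension $r$, and put
$y=[A]$. Then
\begin{align*}
-\tfrac23\,y(d-y)\le[A^2]-y^2&\le\tfrac79\,y(d-y)&&\text{if }r=5,\\
[A^2]-y^2&\le\tfrac49\,y(d-y)&&\text{if }r=6.
\end{align*}
\end{lemma}

\begin{proof}
Let $B=A-y$, $\alpha=|B|^2$ and $\rho=|\Ric_B|^2$. Since $B$ has zero scalar
curvature, \eqref{eq:LK} gives
\[
[A^2]-y^2=[B^2]=\frac{\alpha-\rho}{6\binom r4}.
\]
The denominator is $30$ for $r=5$ and $90$ for $r=6$.

For a unit vector $e$ the eigenvalues of $A_e$ on $e^\perp$ lie in $[0,d]$, so
$\tr A_e^2\le d\tr A_e$. The mean of $\tr A_e$ over the unit sphere is $(r-1)y$.
Hence the mean of $\tr B_e^2$ is at most $(r-1)y(d-y)$. By the first Bianchi
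identity $\sum B_{ijkl}B_{kjil}=\frac12\sum B_{ijkl}^2$, and so this mean equals
$(\rho+6\alpha)/(r(r+2))$. It follows that
\[
\alpha\le\tfrac16r(r-1)(r+2)\,y(d-y),
\]
which proves both upper bounds.

Now let $r=5$. Choose an orthonormal eigenbasis of $\Ric_B$. The eigenvalues
$\rho_i=\sum_{j\ne i}(K_{ij}-y)$ add up to zero. Put
$\beta=\sum_{i<j}(K_{ij}-y)^2$. Then $\beta\le\alpha$, and $K_{ij}^2\le dK_{ij}$
gives $\beta\le10\,y(d-y)$. By Cauchy--Schwarz,
\[
\rho=\sum_{i<j}(K_{ij}-y)(\rho_i+\rho_j)\le\sqrt{\beta}\,\sqrt{3\rho}.
\]
Thus $\rho\le3\beta$, and $\alpha-\rho\ge-2\beta\ge-20\,y(d-y)$.
\end{proof}

For the rest of this section $n=6$, and $A$ has sectional curvature in $[0,d]$.
Fix an orthonormal eigenbasis $e_i$ of its Ricci tensor and put
\[
\tau=[A],\qquad x_i=\tfrac15\Ric_{ii},\qquad z_i=x_i-\tau,\qquad
y_i=[A]_{e_i^\perp},\qquad a_i=[A^2]_{e_i^\perp}.
\]
A bar denotes the mean over $i=1,\dots,6$, and $v=\overline{z^2}$. The numbers
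$x_i$ and $y_i$ lie in $[0,d]$, and $a_i\ge0$ by Milnor's theorem. Counting
coordinate planes gives $10y_i=15\tau-5x_i$. Together with \eqref{eq:hyper} this
yields
\begin{equation}\label{eq:means}
\bar x=\tau,\qquad \bar a=[A^2],\qquad
y_i=\frac{3\tau-x_i}2=\tau-\frac{z_i}2,\qquad
\overline{xy}=\tau^2-\frac v2 .
\end{equation}

\begin{lemma}\label{cubic}
For every $t\in[0,d]$,
\[
[A^3]\ge\overline{\big(2t-\tfrac53x\big)a}
+\frac t3\big(10\tau^2-8d\tau-5v\big).
\]
\end{lemma}

\begin{proof}
Both sides are affine in $t$, so we may assume $t\in\{0,d\}$. Then the sectional
curvature of $A-t$ does not change sign. By Milnor's theorem, Corollary
\ref{key} applies to $F=(A-t)^2$ and gives
\[
[A^3]-2t\bar a+t^2\tau\ge-\tfrac53\,\overline{x\,(a-2ty+t^2)} .
\]
Insert \eqref{eq:means} and use $t^2=td$.
\end{proof}

We now expand the integrand about the curvature tensor of the unit sphere. The
same expansion is used in \cite{GLL} under a bound on the curvature operator,
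where each term has a sign. In our situation the cubic term can be negative.

\begin{prop}\label{six}
Let $R$ be a six-dimensional algebraic curvature tensor with sectional curvature
in $[1,5]$. Then $P(R)\ge1$, and equality holds only if $R$ has constant
curvature $1$.
\end{prop}

\begin{proof}
Write $R=1+A$, so that $d=4$ and $P(R)=1+3\tau+3\bar a+[A^3]$. By Lemma
\ref{cubic}, for $0\le t\le4$,
\begin{equation}\label{eq:master}
P(R)-1\ge3\tau+\overline{\big(3+2t-\tfrac53x\big)a}
+\frac t3\big(10\tau^2-32\tau-5v\big).
\end{equation}

\smallskip\noindent{\bf Case 1.} $\tau\le\frac95$.
Take $t=0$. Since $\bar x=\tau$, inequality \eqref{eq:master} becomes
\[
P(R)-1\ge\overline{\,3x-\tfrac13(5x-9)a\,}.
\]
We claim that the $i$-th term of this mean is nonnegative, and positive if
$x_i>0$. For $x_i\le\frac95$ this follows from $a_i\ge0$. Otherwise put
$u=5x_i>9$. By \eqref{eq:means} we have $y_i\le\frac1{10}(27-u)<\frac95$. Lemma
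\ref{quad}, applied on $e_i^\perp$, gives
\[
a_i\le\tfrac19y_i(28+2y_i)\le\tfrac{18}5y_i\le\tfrac9{25}(27-u).
\]
So the $i$-th term is at least
\[
\tfrac35u-\tfrac3{25}(u-9)(27-u)=\tfrac3{25}(u^2-31u+243),
\]
which is positive because $31^2<4\cdot243$. Hence $P(R)\ge1$. Equality forces
all $x_i$ to vanish, and then $A=0$ since its sectional curvature is
nonnegative.

\smallskip\noindent{\bf Case 2.} $\frac95\le\tau\le4$.
Take $t=\frac16(5\tau-9)$, so that $3+2t-\frac53x_i=-\frac53z_i$. Since
$y_i(4-y_i)\le4$, Lemma \ref{quad} gives
$-\frac83\le a_i-y_i^2\le\frac{28}9$, that is,
\[
\big|a_i-y_i^2-\tfrac29\big|\le\tfrac{26}9 .
\]
Using $\bar z=0$, $y_i=\tau-z_i/2$ and $z_i\le4-\tau$, we obtain
\[
-\overline{za}\ \ge\ -\overline{zy^2}-\tfrac{26}9\sqrt v
\ =\ \tau v-\tfrac14\overline{z^3}-\tfrac{26}9\sqrt v
\ \ge\ \big(\tfrac54\tau-1\big)v-\tfrac{26}9\sqrt v .
\]
Substituting in \eqref{eq:master},
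\[
P(R)-1\ge\tau\Big(3+\frac{(5\tau-9)(5\tau-16)}9\Big)
+\Big(\frac{25}{36}\tau+\frac56\Big)v-\frac{130}{27}\sqrt v .
\]
We have $(5\tau-9)(5\tau-16)\ge-\frac{49}4$. So the first term is at least
$\frac95\cdot\frac{59}{36}=\frac{59}{20}$. The coefficient of $v$ is at least
$\frac{25}{12}$, so the last two terms add up to at least
$-\frac3{25}\big(\frac{130}{27}\big)^2=-\frac{676}{243}$. As
$\frac{59}{20}>\frac{676}{243}$, we conclude that $P(R)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Where $k=0$, the pinching condition gives $R=0$. Where $k>0$, Proposition
\ref{six} applies to $-R/k$. Hence $-P(R)\ge k^3$ everywhere, and
\eqref{eq:GB} gives the inequality. Equality holds exactly when $K\equiv-k(x)$
at each point $x$. By Schur's lemma this means that $g$ has constant curvature.
\end{proof}

\section{Consequences}

Let $b_p^{(2)}$ denote the $L^2$-Betti numbers of a closed manifold $M^n$. They
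satisfy Poincar\'e duality, and $\chi(M)=\sum(-1)^pb_p^{(2)}$ by Atiyah
\cite{At}. We use the following vanishing theorem.

\begin{theorem}[Donnelly--Xavier \cite{DX}]
If $-a^2\le K\le-1$ and $2pa<n-1$, then $b_p^{(2)}=0$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{ltwo}]
Since $2\sqrt5<5$, the $L^2$-Betti numbers vanish in degrees $0$, $1$, $5$ and
$6$. Thus $b_3^{(2)}=2b_2^{(2)}-\chi(M)\ge-\chi(M)$. Now apply Theorem
\ref{main1}, with $k\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{positive}]
Proposition \ref{six}, applied to $R/k$, shows that $P(R)>0$. Hence
$\chi(M)>0$. If $M$ is simply connected, then $\chi(M)=2+2b_2-b_3$. The number
$b_3$ is even, since the intersection form on $H^3(M;\R)$ is skew-symmetric.
Therefore $b_3\le2b_2$.
\end{proof}

\section{An example and the opposite inequality}

A pointwise argument cannot lower the constant in Theorem \ref{main1} to
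$\frac1{15}$. To see this we use a tensor of the kind considered in
\cite{Ger, Kl}. Let $p_1,p_2,p_3,q_1,q_2,q_3$ be an orthonormal basis of
$\R^3\oplus\R^3$, and write $X=(X',X'')$. Let $T$ be the algebraic curvature
tensor with
\[
T(X,Y,X,Y)=3\,|X'\times Y'+X''\times Y''|^2 .
\]
Its sectional curvature lies in $[0,3]$ by Cauchy--Schwarz. Up to symmetries its
nonzero components are, for $i\ne j$,
\begin{gather*}
T(p_i,p_j,p_i,p_j)=T(q_i,q_j,q_i,q_j)=3,\qquad T(p_i,p_j,q_i,q_j)=2,\\
T(p_i,q_i,p_j,q_j)=T(p_i,q_j,q_i,p_j)=1 .
\end{gather*}
Thus $\Ric=6g$ and $|T|^2=90$. So $[T]=\frac65$, and $[T^2]=\frac{11}5$ by
\eqref{eq:LK}.

The number $15[T^3]$ is a sum over the $15$ partitions of the basis into pairs.
Each partition contributes the signed products
$T(\sigma_1,\sigma_1')T(\sigma_2,\sigma_2')T(\sigma_3,\sigma_3')$, where the
$\sigma_j$ are its pairs and the $\sigma_j'$ again form a partition. The
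partition into the pairs $p_iq_i$ contributes $2$. The six partitions with
exactly one such pair contribute $0$. For each of the other eight, the only
nonzero product comes from the odd permutation exchanging all $p_i$ with $q_i$.
Six of them contribute $-4$ and two contribute $-1$. So $[T^3]=-\frac85$, and
\[
P(T+c)=-\tfrac85+\tfrac{33}5c+\tfrac{18}5c^2+c^3 .
\]
For $c=\frac3{14}$ this is negative, while $T+c$ is $\frac1{15}$-pinched.

We turn to the upper bound. Theorem \ref{main2} follows from \eqref{eq:GB} and
the next proposition, applied to the negative of the curvature tensor of $M$.

\begin{prop}
Let $R$ be a six-dimensional algebraic curvature tensor with sectional curvature
in $[0,1]$. Then $P(R)\le1$, and equality holds only if $R$ has constant
curvature $1$.
\end{prop}

\begin{proof}
Put $A=1-R$ and use the notation of Section 2 with $d=1$. Lemma \ref{quad},
applied to $A$ and to $R$ on $e_i^\perp$, gives $a_i\le y_i$ and
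$[R^2]_{e_i^\perp}\le1-y_i$.

Suppose that $\tau<\frac12$. By Lemma \ref{cubic} with $t=0$ and
\eqref{eq:means}, we have
$[A^3]\ge-\frac53\overline{xy}\ge-\frac53\tau^2$. By Lemma \ref{quad},
$\bar a\le\tau-\frac59\tau(1-\tau)$. Therefore
\[
P(R)=1-3\tau+3\bar a-[A^3]\le1-\tfrac53\tau(1-2\tau).
\]
This is less than $1$ unless $\tau=0$, that is, unless $A=0$.

Suppose that $\tau\ge\frac12$, and put $s=1-\tau=[R]$. Since $x_i\in[0,1]$, we
have $v\le s\tau$. Corollary \ref{key} with $F=R^2$ gives
\[
[AR^2]\ge-\tfrac53\,\overline{x(1-y)}
=-\tfrac53\big(s\tau+\tfrac v2\big)\ge-\tfrac52s\tau .
\]
Lemma \ref{quad} gives $[R^2]\le s^2+\frac49s\tau$. Hence
\[
P(R)=[R^2]-[AR^2]\le s^2+\tfrac{53}{18}s(1-s).
\]
The right side increases on $[0,\frac12]$ and equals $\frac{71}{72}$ at
$s=\frac12$.
\end{proof}

\section{Higher dimensions--an induction}

For $m\ge3$ put $d_m=\frac{12m}{4m^2-27}$. This sequence decreases, $d_3=4$, and
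$\delta_{2m}=(1+d_m)^{-1}$. For $m\ge4$ it satisfies
\begin{equation}\label{eq:rec}
\frac m{d_m}-\frac{m-1}{d_{m-1}}=\frac{2m-1}3 .
\end{equation}
Theorem \ref{main3} is deduced from the following proposition in the same way as
Theorem \ref{main1} from Proposition \ref{six}.

\begin{prop}
Let $m\ge3$, and let $R$ be an algebraic curvature tensor of dimension $2m$ with
sectional curvature in $[1,1+d_m]$. Then $P(R)\ge1$, and equality holds only if
$R$ has constant curvature $1$.
\end{prop}

\begin{proof}
The case $m=3$ is Proposition \ref{six}. Let $m\ge4$, and assume the statement
in all lower dimensions. Put
\[
A=R-1,\qquad b=d_m/d_{m-1},\qquad \beta=1-b>0,\qquad B=A+b .
\]
The sectional curvature of $B/b$ lies in $[1,1+d_{m-1}]$. Hence
\begin{equation}\label{eq:lower}
[B^j]_U\ge b^j\qquad\text{for }0\le j\le m-1\text{ and }\dim U\ge2j .
\end{equation}
For $j\le2$ this follows by expanding $(A+b)^j$ and using Milnor's theorem. For
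$j\ge3$ it is the induction hypothesis on subspaces of dimension $2j$, since
$d_{m-1}\le d_j$.

By \eqref{eq:lower}, the form $F=B^{m-1}-b^{m-1}g^{2m-2}$ satisfies the
hypothesis of Corollary \ref{key}. The Ricci curvature of $A$ is at most
$(2m-1)d_m$. Using \eqref{eq:rec} we find
\[
[AF]\ge-\tfrac{2m-1}3\,d_m[F]=-(m\beta+b)[F].
\]
It follows that
\[
[B^m]=[AF]+b[F]+b^{m-1}[B]\ge b^m+b^{m-1}[A]-m\beta[F].
\]
In the expansion $P(R)=\sum_j\binom mj\beta^{m-j}[B^j]$, the term with $j=m-1$
equals $m\beta(b^{m-1}+[F])$. It cancels the negative term above. Estimating the
remaining terms by \eqref{eq:lower}, we arrive at
\[
P(R)\ge(b+\beta)^m+b^{m-1}[A]=1+b^{m-1}[A].
\]
Finally, $[A]>0$ unless $A=0$.
\end{proof}

\end{document}
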